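# Universal extension and Sobolev interpolation hold exactly on two-sided corkscrew sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a non-empty proper open subset of $\mathbb R^n$. We prove that the Sobolev spaces $H^s(\Omega)$, $s\in\mathbb R$, form an interpolation scale if and only if $\Omega$ satisfies the interior and exterior corkscrew conditions. These conditions are also equivalent to the existence of a single linear extension operator for all Besov and Triebel–Lizorkin spaces on $\Omega$. This extends Rychkov's theorem from Lipschitz domains to the largest possible class of open sets. It also strengthens the interpolation and density theorems of Caetano, Chandler-Wilde and Hewett, and gives a converse to their interpolation theorem.

## 1. Introduction

Throughout, $\emptyset\ne\Omega\subsetneq\mathbb R^n$ is open and $\Omega'=\mathbb R^n\setminus\overline\Omega$. Balls are open. We write $A^s_{p,q}$ for either $B^s_{p,q}(\mathbb R^n)$ or $F^s_{p,q}(\mathbb R^n)$, where $s\in\mathbb R$ and $0<p,q\le\infty$, always with $p<\infty$ if $A=F$. In particular $H^s=B^s_{2,2}$. We use three associated spaces:

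- $A^s_{p,q}(\Omega)$ is the space of restrictions to $\Omega$, with the quotient quasi-norm.
- $\widetilde A^s_{p,q}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $A^s_{p,q}$.
- $A^s_{p,q,\overline\Omega}$ is the subspace of $A^s_{p,q}$ of distributions supported in $\overline\Omega$.

For an interval $I$, the family $\{H^s(\Omega)\}_{s\in I}$ is an *interpolation scale* if $[H^{s_0}(\Omega),H^{s_1}(\Omega)]_\theta=H^{(1-\theta)s_0+\theta s_1}(\Omega)$, with equivalent norms, for all $s_0,s_1\in I$ and $0<\theta<1$. The real method $(\cdot,\cdot)_{\theta,2}$ gives the same notion.

A *universal extension operator* is a linear map $E:\mathcal S'(\mathbb R^n)|_\Omega\to\mathcal S'(\mathbb R^n)$ with $(Ef)|_\Omega=f$ that is bounded from $A^s_{p,q}(\Omega)$ to $A^s_{p,q}$ for all $A,s,p,q$.

### Previous results

Rychkov [Ry] constructed a universal extension operator on Lipschitz domains; see [Li] for a recent version for differential forms. Rogers [Ro], generalising Stein [St], constructed one operator on locally uniform domains for all the intrinsically defined spaces $W^{k,p}$, $k\in\mathbb N$, $1\le p\le\infty$.

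For spaces of both positive and negative order on rough sets, Triebel [T3] introduced *thick* domains (recalled in §6). He constructed separate extension operators for bounded ranges of positive and of negative smoothness. He also proved interpolation formulas across $s=0$ when $\Omega$ is thick and $\partial\Omega$ is a $d$-set with $d<n$ [T3, Theorems 4.4, 4.7, 4.17].

Caetano, Chandler-Wilde and Hewett [CCH] proved that self-similar attractors with non-empty interior satisfying the open set condition ("$n$-attractors") have thick interior. For thick $\Omega$ with $\overline\Omega\ne\mathbb R^n$ and Assouad dimension $\dim_{\rm A}\partial\Omega<n$, they proved:

- real and complex interpolation formulas for $A^s_{p,q}(\Omega)$, with a fixed $p\in(1,\infty)$ and finite $q$; in particular, $\{H^s(\Omega)\}_{s\in\mathbb R}$ is an interpolation scale [CCH, Theorem 3.16];
- $\widetilde A^s_{p,q}(\Omega)=A^s_{p,q,\overline\Omega}$ for $1<p,q<\infty$, if $\partial\Omega$ is also bounded [CCH, Theorem 3.10].

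Examples for which $H^s(\Omega)$ is not an interpolation scale are given in [CHM]. To my knowledge, no characterisation was known, and no universal extension operator was known even for the Koch snowflake.

### New results

Call $\Omega$ a *two-sided corkscrew set* if there is $\kappa\in(0,1)$ such that, for all $x\in\partial\Omega$ and $0<r\le1$, each of $B(x,r)\cap\Omega$ and $B(x,r)\cap\Omega'$ contains a ball of radius $\kappa r$. It suffices to check this along a geometric sequence of radii tending to $0$. No boundedness or connectedness is assumed.

**Theorem 1.** *The following are equivalent.*

(a) *$\Omega$ is a two-sided corkscrew set.*

(b) *$\Omega$ has a universal extension operator.*

(c) *$\{H^s(\Omega)\}_{s\in\mathbb R}$ is an interpolation scale.*

(d) *$\{H^s(\Omega)\}_{|s|\le\sigma}$ is an interpolation scale for some $\sigma>n/2$.*

(e) *There are $A\in\{B,F\}$, $1\le p,q<\infty$ and $0<\varepsilon<\frac12$ with the following property. Put $s_0=\frac np-n-2\varepsilon$ and $s_1=\frac np+2\varepsilon$. Then for each $\theta\in(0,1)$ and $s=(1-\theta)s_0+\theta s_1$,*
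$$\|f\|_{A^s_{p,q}(\Omega)}\le C_\theta\|f\|_{A^{s_0}_{p,q}(\Omega)}^{1-\theta}\|f\|_{A^{s_1}_{p,q}(\Omega)}^{\theta},\qquad f\in A^{s_1}_{p,q}(\Omega).\tag{1}$$

(f) *$\Omega$ is thick and $\partial\Omega$ is porous.*

**Theorem 2.** *Let $\Omega$ be a two-sided corkscrew set, $0<\theta<1$, $s_0,s_1\in\mathbb R$ and $s=(1-\theta)s_0+\theta s_1$.*

(i) *If $s_0\ne s_1$ and $0<p,q,q_0,q_1\le\infty$, then*
$$(A^{s_0}_{p,q_0}(\Omega),A^{s_1}_{p,q_1}(\Omega))_{\theta,q}=B^s_{p,q}(\Omega).$$

(ii) *If $1<p_i,q_i<\infty$, $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$, then*
$$[A^{s_0}_{p_0,q_0}(\Omega),A^{s_1}_{p_1,q_1}(\Omega)]_\theta=A^s_{p,q}(\Omega).$$

(iii) *The spaces $A^s_{p,q,\overline\Omega}$ are complemented in $A^s_{p,q}$ by one projection, independent of $A,s,p,q$. They satisfy the analogues of* (i) *and* (ii).

(iv) *$\widetilde A^s_{p,q}(\Omega)=A^s_{p,q,\overline\Omega}$ for all $s\in\mathbb R$ and $0<p,q<\infty$.*

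**Remarks.**

1. Sets of Assouad dimension less than $n$ are porous, and the converse holds for bounded sets [Lu, Theorem 5.2]. So Theorem 2 contains both theorems of [CCH] quoted above. It also allows $p\le1$, infinite exponents in (i), and $p_0\ne p_1$ in (ii).
2. When $\partial\Omega$ is bounded, Theorem 1 shows that the hypotheses of the interpolation theorem in [CCH] are necessary. In general they are not: a periodic array of separated balls satisfies (a) but has $\dim_{\rm A}\partial\Omega=n$.
3. The threshold in (d) is sharp. The set $\Omega=\mathbb R^n\setminus\{0\}$ fails (a). But $H^{-n/2}$ contains no non-zero distribution supported at a point, so $H^s(\Omega)=H^s$ for all $s\ge-n/2$.

We prove (a)⇒(b) and Theorem 2 in §§2–4, the implication (e)⇒(a) in §5, and (a)⇔(f) in §6. The implication (b)⇒(c) is the retraction argument in §4. The implication (c)⇒(d) is trivial, and (d)⇒(e) is the usual interpolation inequality with $p=q=2$.

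**Sources of ideas.** Polynomial-reproducing kernels of infinite order supported in the domain go back to Stein [St] and Rogers [Ro]. Lemma 3 is a standard almost-orthogonality argument, as in [Ry]. Proposition 7 is a simultaneous lifting property of the kind studied for abstract quotient couples by Pisier [P] and Janson [J]; we prove it directly.

## 2. Families of kernels

Distributions are paired bilinearly with test functions. Fix a real even $\Phi\in\mathcal S$ with $\widehat\Phi\ge0$, $\widehat\Phi(\xi)=1$ for $|\xi|\le1$, and $\widehat\Phi(\xi)=0$ for $|\xi|\ge2$. The Fourier transform is normalised so that $\int\Phi=1$. For $j\ge0$ put
$$\Phi_j=2^{jn}\Phi(2^j\cdot),\quad S_jf=\Phi_j*f,\quad\Delta_j=S_j-S_{j-1},\quad\widetilde\Delta_j=S_{j+1}-S_{j-2},$$
where $S_j=0$ for $j<0$. Then $\widetilde\Delta_j\Delta_j=\Delta_j$. The quasi-norms of $B^s_{p,q}$ and $F^s_{p,q}$ are those of $(2^{js}\Delta_jf)_{j\ge0}$ in $\ell_q(L_p)$ and $L_p(\ell_q)$ respectively.

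Write
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad w_j(x)=1+2^jd(x),\qquad\omega_{j,N}(x)=2^{jn}(1+2^j|x|)^{-N},$$
$$\nu_N(\varphi)=\max_{|\beta|\le N}\sup_x(1+|x|)^N|\partial^\beta\varphi(x)|.$$
For $N>n$ we have
$$\omega_{j,N}*\omega_{j,N}\le C\omega_{j,N},\qquad\omega_{k,N}\le2^{N|k-l|}\omega_{l,N},\qquad w_j(x)\le w_j(y)(1+2^j|x-y|).\tag{2}$$
In §§2–4, constants may depend on multi-indices and on $N$, but not on scale indices or points.

We identify a kernel $K(x,y)$ with its integral operator, and write $K^t(x,y)=K(y,x)$. Sequences of kernels are added and composed term by term. A sequence $K=(K_j)_{j\ge0}$ of smooth kernels is a *regular family* if
$$|\partial_x^\alpha\partial_y^\beta K_j(x,y)|\le C\,2^{j(|\alpha|+|\beta|)}\omega_{j,N}(x-y)\qquad\text{for all }\alpha,\beta,N.$$
It is a *boundary family* if these bounds hold with the extra factor $w_j(x)^{-N}$. By (2) one may equally use $w_j(y)^{-N}$, or both factors.

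A regular family is *right-cancellative* if
$$\sup_x\Big|\int K_j(x,y)(y-x)^\gamma\,dy\Big|\le C\,2^{-jN}\qquad\text{for all }\gamma,N.$$
It is *left-cancellative* if $K^t$ is right-cancellative, and *cancellative* if both hold. For example, $S$ is regular, and $\Delta$ and $\widetilde\Delta$ are cancellative. A *cutoff* is a sequence of functions $(\eta_j)$ with $\|\partial^\alpha\eta_j\|_\infty\le C2^{j|\alpha|}$ for all $\alpha$, acting by multiplication.

The following rules follow directly from (2) and the binomial formula.

- Regular families are closed under sums, composition, transposition, the shift $j\mapsto j-1$, and multiplication by cutoffs on either side. The same holds for boundary families.
- The composition of a boundary family with a regular family, in either order, is a boundary family.
- A regular family that vanishes whenever $d(x)>|x-y|+3\cdot2^{-j}$ is a boundary family.
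- If $K$ is right-cancellative and $L$ is a regular family or a cutoff, then $LK$ is right-cancellative. Likewise, if $K$ is left-cancellative, so is $KL$.

**Lemma 3.** *Let $K$ be cancellative. Then $P=\sum_jK_j$ and $P^t=\sum_jK_j^t$ converge on $\mathcal S$, and weakly on $\mathcal S'$, to continuous operators on these spaces. Both operators are bounded on every $A^s_{p,q}$.*

*Proof.* Let $l\le j$, and suppose that $|\partial^\gamma h(z)|\le2^{l|\gamma|}\omega_{l,N}(z-y)$ for all $z$ and $|\gamma|\le N$. We claim that
$$|K_jh(x)|\le C2^{-(j-l)N}\omega_{l,N}(x-y).\tag{3}$$
Expand $h$ about $x$ to order $N-1$. By right cancellation, the Taylor polynomial contributes at most $C2^{lN}2^{-jN}\omega_{l,N}(x-y)$. The remainder at $z$ is at most
$$C(2^l|z-x|)^N(1+2^l|z-x|)^N\omega_{l,N}(x-y)\le C2^{-(j-l)N}(1+2^j|z-x|)^{2N}\omega_{l,N}(x-y).$$
Integrating this against $|K_j(x,z)|$ gives (3).

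*Convergence.* Let $\varphi\in\mathcal S$ and $u=K_j\varphi$. By (3) with $l=0$, and by regularity,
$$(1+|x|)^N|u(x)|\le C2^{-jN}\nu_N(\varphi),\qquad(1+|x|)^N|\partial^\beta u(x)|\le C2^{j|\beta|}\nu_N(\varphi).$$
Taylor's formula gives, for $t>0$,
$$|\partial^\alpha u(x)|\le Ct^{-|\alpha|}\sup_{B(x,t)}|u|+Ct\max_{|\beta|=|\alpha|+1}\sup_{B(x,t)}|\partial^\beta u|.$$
Taking $t=2^{-j(|\alpha|+2)}$ and $N>|\alpha|(|\alpha|+2)$, we get $(1+|x|)^N|\partial^\alpha u(x)|\le C2^{-j}\nu_N(\varphi)$. The same holds for $K^t$. This proves the assertions on $\mathcal S$, and those on $\mathcal S'$ follow by duality.

*Boundedness.* By (3) and its transpose, any two cancellative families $K,L$ satisfy
$$|(K_jL_l)(x,y)|\le C2^{-N|j-l|}\omega_{\min(j,l),N}(x-y)\qquad\text{for all }N.\tag{4}$$
Consider $\Delta_kK_j\widetilde\Delta_l$, and let $\mu=\max(|j-k|,|j-l|)$ and $N>n$. Apply (4), with $8N$ in place of $N$, to the adjacent pair that attains $\mu$, and use regularity for the third factor. By (2), changing both resulting weights to $\omega_{l,N}$ costs at most $2^{4N\mu}$. Hence
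$$|(\Delta_kK_j\widetilde\Delta_l)(x,y)|\le C2^{-4N\mu}\omega_{l,N}(x-y)\le C2^{-N|k-l|}2^{-|j-l|}\omega_{l,N}(x-y).$$

Fix $\varrho>n/\min(p,q)$ and let $\Delta_l^*f(x)=\sup_y|\Delta_lf(y)|(1+2^l|x-y|)^{-\varrho}$. Take $N\ge\varrho+n+|s|+1$. Inserting $f=\sum_l\widetilde\Delta_l\Delta_lf$ in $\Delta_kK_jf$ and summing over $j$ gives
$$2^{ks}|\Delta_kPf|\le C\sum_l2^{-|k-l|}\,2^{ls}\Delta_l^*f.$$
Convolution in the index with $2^{-|k|}$ is bounded on $\ell_q(L_p)$ and on $L_p(\ell_q)$. Peetre's maximal inequality [T2, Theorems 1.4.1 and 1.6.2] says that the corresponding quasi-norm of $(2^{ls}\Delta_l^*f)_l$ is at most $C\|f\|_{A^s_{p,q}}$. Thus $P$ is bounded. The same argument applies to $P^t$. ∎

## 3. Moving a kernel to one side of the boundary

In §§3–4, $\Omega$ is a two-sided corkscrew set with constant $\kappa$, and $c_0=\kappa/4$. For $U\in\{\Omega,\Omega'\}$ and $t>0$, let $U(t)=\{y\in U:d(y)\ge t\}$. This set is closed in $\mathbb R^n$.

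**Lemma 4.** *For $U\in\{\Omega,\Omega'\}$ there are Borel kernels $T_j(z,y)=T_j^U(z,y)$, smooth in $y$ and vanishing for $y\notin U(c_02^{-j})$, such that for all $\beta,\gamma,N$,*
$$|\partial_y^\beta T_j(z,y)|\le C2^{j|\beta|}w_j(z)^N\omega_{j,N}(z-y),\tag{5}$$
$$\Big|\int T_j(z,y)(y-z)^\gamma\,dy-\delta_{\gamma0}\Big|\le C2^{-jN}w_j(z)^N.\tag{6}$$

*Proof.* Fix $g\in C_c^\infty(B(0,\kappa/8))$ with $\int g=1$. We first choose numbers $1=\lambda_0<\lambda_1<\cdots$. Given any points $u_m$ with $B(u_m,\kappa\lambda_m/4)\subset B(0,\lambda_m)$, put $g_m=\lambda_m^{-n}g((\cdot-u_m)/\lambda_m)$. Define $h_0=g_0$ and, for $m\ge1$,
$$h_m=-\sum_{|\gamma|=m}c_\gamma\frac{(-1)^m}{\gamma!}\partial^\gamma g_m,\qquad c_\gamma=\int(h_0+\dots+h_{m-1})(u)\,u^\gamma\,du.$$
For $|\beta|\le|\gamma|=m$, integration by parts gives $\int\frac{(-1)^m}{\gamma!}\partial^\gamma g_m(u)\,u^\beta\,du=\delta_{\beta\gamma}$. So, by induction,
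$$\int(h_0+\dots+h_m)(u)\,u^\beta\,du=\delta_{\beta0},\qquad|\beta|\le m.\tag{7}$$

The coefficients $c_\gamma$ with $|\gamma|=m$ are bounded in terms of $g,m,\lambda_0,\dots,\lambda_{m-1}$, uniformly in the points $u_i$. Since $h_m$ is supported in $B(0,\lambda_m)$, it follows that
$$\nu_N(h_m)\le C(g,m,N,\lambda_0,\dots,\lambda_{m-1})\,\lambda_m^{N-n-m}.$$
For $m\ge1$ we can therefore choose $\lambda_m\ge2\lambda_{m-1}$ so that $\nu_m(h_m)\le2^{-m}$ for every admissible choice of points. Then, uniformly in these points,
$$\sum_m\nu_N(h_m)\le C_N\qquad\text{for every }N.\tag{8}$$

Now fix $j$ and $z$, and put $\rho=2^{1-j}w_j(z)=2(2^{-j}+d(z))$. If $\rho\le r\le2$, then $B(z,r)$ contains the ball of radius $r/2$ about a nearest point of $\partial\Omega$. Hence $U\cap B(z,r)$ contains a ball of radius $\kappa r/2$.

For each $m$ with $\lambda_m\rho\le2$, let $y_m$ be the first point, in a fixed enumeration of $\mathbb Q^n$, such that
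$$B(y_m,\kappa\lambda_m\rho/4)\subset U\cap B(z,\lambda_m\rho).$$
This choice is Borel in $z$. With $u_m=(y_m-z)/\rho$, set
$$T_j(z,y)=\rho^{-n}\sum_{m:\,\lambda_m\rho\le2}h_m\big((y-z)/\rho\big),$$
an empty sum being $0$. On the support of $T_j(z,\cdot)$ we have $y\in U$ and $d(y)\ge\kappa\rho/8\ge c_02^{-j}$.

Estimate (5) follows from (8), because $\rho\ge2^{-j}$ and $1+2^j|y-z|\le2w_j(z)(1+|y-z|/\rho)$.

If $\lambda_{|\gamma|}\rho\le2$, the left side of (6) vanishes by (7). Otherwise $\rho>2/\lambda_{|\gamma|}$. By (8), and since $T_j(z,\cdot)=0$ when $\rho>2$, the left side is then at most $C_\gamma\le C_{\gamma,N}\rho^N$. This is (6). ∎

**Lemma 5.** *Let $M$ be a boundary family, $T=T^U$, and $(MT)_j(x,y)=\int M_j(x,z)T_j(z,y)\,dz$. Then:*

(i) *$MT$ is a boundary family, and $(MT)_j(x,y)=0$ for $y\notin U(c_02^{-j})$;*

(ii) *$M-MT$ is right-cancellative;*

(iii) *if $M$ is left-cancellative, so is $MT$.*

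*Proof.* (i) Combine (5) and (2) with the bound
$$|\partial_x^\alpha M_j(x,z)|\le C2^{j|\alpha|}w_j(x)^{-N}w_j(z)^{-N}\omega_{j,N}(x-z).$$

(ii) By (6) and the binomial formula,
$$\Big|\int T_j(z,y)(y-x)^\gamma\,dy-(z-x)^\gamma\Big|\le C2^{-jN}w_j(z)^N(1+|z-x|)^{|\gamma|}.$$
Integrating against $|M_j(x,z)|\,dz$ gives $O(2^{-jN})$.

(iii) Let $\mu_{j,\beta}(z)=\int M_j(x,z)(x-z)^\beta\,dx$. This is both $O(2^{-2jN})$ and $O(w_j(z)^{-2N})$, hence $O(2^{-jN}w_j(z)^{-N})$. By (5), for $N>n+|\gamma|$,
$$\int(MT)_j(x,y)(x-y)^\gamma\,dx=\sum_{\beta\le\gamma}\binom\gamma\beta\int\mu_{j,\beta}(z)(z-y)^{\gamma-\beta}T_j(z,y)\,dz=O(2^{-jN}).\qquad∎$$

From now on put $T=T^\Omega$ and $V=(T^{\Omega'})^t$. Transposing Lemma 5 gives the following, for every boundary family $M$.

**(V)** *$VM$ is a boundary family that vanishes for $x\in\Omega$, and $M-VM$ is left-cancellative. If $M$ is right-cancellative, so is $VM$. If $M$ is left-cancellative, so is $VM=M-(M-VM)$.*

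## 4. The extension operator

We construct a cancellative family $K$ whose kernels are supported in $\{y\in\Omega\}$ and whose sum reproduces every distribution on $\Omega$.

Let $\zeta_j=2^{jn}\zeta(2^j\cdot)$, where $\zeta\in C_c^\infty(B(0,1))$ is a standard mollifier. Define cutoffs
$$\eta_j=\zeta_j*\mathbf 1_{\{\operatorname{dist}(\cdot,\Omega)<2^{-j}\}},\qquad\chi_j=\zeta_j*\mathbf 1_{\Omega(2^{1-j})},\qquad\vartheta_j=\eta_{j-1}\eta_j,$$
with the convention $\eta_{-1}=\eta_0$. Then $\eta_j=1$ on $\Omega$. Also $\chi_j=1$ on $\Omega(3\cdot2^{-j})$ and $\chi_j=0$ outside $\Omega(2^{-j})$. All three cutoffs equal $\mathbf 1_\Omega$ where $d\ge3\cdot2^{-j}$. Consequently:

**(C)** *If $d(x)>|x-y|+3\cdot2^{-j}$, then $\eta_j,\chi_j,\vartheta_j$ all take the value $\mathbf 1_\Omega(x)$ at both $x$ and $y$.*

**Step 1: an approximate identity that uses only values in $\Omega$.** By (C), $R_j=\eta_jS_j(1-\chi_j)$ is a boundary family. By Lemma 5, $Y=R-RT$ is a right-cancellative boundary family. Put
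$$S_j^\Omega=\eta_jS_j-Y_j=\eta_jS_j\chi_j+(RT)_j.$$
The second expression shows that $S_j^\Omega(x,y)=0$ for $y\notin\Omega(c_02^{-j})$.

**Step 2: differences.** With $S_{-1}^\Omega=Y_{-1}=0$, put
$$G_j=\eta_{j-1}S_j^\Omega-\eta_jS_{j-1}^\Omega=\vartheta_j\Delta_j-\eta_{j-1}Y_j+\eta_jY_{j-1}.$$
This kernel vanishes for $y\notin\Omega(c_02^{-j})$, and it equals $S_j^\Omega-S_{j-1}^\Omega$ for $x\in\Omega$.

Since $\widetilde\Delta_j\Delta_j=\Delta_j$, we can write $G=D+M$, where
$$D_j=\widetilde\Delta_j\vartheta_j\Delta_j,\qquad M_j=(\vartheta_j\widetilde\Delta_j-\widetilde\Delta_j\vartheta_j)\Delta_j-\eta_{j-1}Y_j+\eta_jY_{j-1}.$$
The family $D$ is cancellative. The commutator has kernel $(\vartheta_j(x)-\vartheta_j(y))\widetilde\Delta_j(x,y)$, so it is a boundary family by (C). Hence $M$ is a right-cancellative boundary family, and $G$ is right-cancellative.

**Step 3: left cancellation.** Subtracting $VM$ would make $G$ cancellative, but would spoil its support in $y$. One further correction restores the support.

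Choose $j_1\in\mathbb N$ with $3\cdot2^{-j_1}\le c_0$, and put $\psi_j=1-\chi_{j+j_1}$. Then $G_j\psi_j=0$. Therefore the boundary family $M\psi$ equals $-D\psi$, and so it is left-cancellative. By (V),
$$Z=V(M\psi)=(VM)\psi$$
is a left-cancellative boundary family that vanishes for $x\in\Omega$. Define
$$K=G-VM+Z-ZT.$$
This regular family has four properties.

1. *$K$ is right-cancellative.* Indeed, $G$, $VM$ and $Z-ZT$ are, by Step 2, (V) and Lemma 5(ii).
2. *$K$ is left-cancellative.* Indeed, $K=D+(M-VM)+Z-ZT$. Each of these four terms is left-cancellative, the last by Lemma 5(iii).
3. *$K_j(x,y)=0$ for $y\notin\Omega(2^{-j-j_1})$.* Indeed, $K_j=G_j-(VM)_j\chi_{j+j_1}-(ZT)_j$.
4. *$K_j(x,y)=G_j(x,y)$ for $x\in\Omega$.* Indeed, $VM$, $Z$ and $ZT$ vanish there.

**Proof of (a)⇒(b).** By properties 1 and 2 and Lemma 3, $P=\sum_jK_j$ acts on $\mathcal S'$ and is bounded on every $A^s_{p,q}$.

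By property 3, $K_j(x,\cdot)$ is a Schwartz function with support contained in $\Omega$. It is therefore a limit in $\mathcal S$ of functions in $C_c^\infty(\Omega)$. Hence
$$g|_\Omega=0\ \Longrightarrow\ Pg=0,\qquad g\in\mathcal S'.\tag{9}$$

Let $\varphi\in C_c^\infty(\Omega)$. By property 4 and telescoping,
$$\sum_{j\le J}K_j^t\varphi=(S_J^\Omega)^t\varphi=S_J\varphi-Y_J^t\varphi.$$
On $\operatorname{supp}\varphi$ we have $w_J\ge c2^J$. Thus, for all $\beta$ and $N$,
$$|\partial^\beta Y_J^t\varphi(y)|\le C_\varphi2^{J(|\beta|+n-N)}(1+|y|)^{-N}.$$
So $Y_J^t\varphi\to0$ in $\mathcal S$, while $S_J\varphi\to\varphi$. This gives $P^t\varphi=\varphi$, that is,
$$(Pg)|_\Omega=g|_\Omega,\qquad g\in\mathcal S'.\tag{10}$$

For $f=g|_\Omega$ define $Ef=Pg$. By (9), $E$ is well defined and linear, and by (10) it is an extension operator. Taking the infimum over $g$ gives $\|Ef\|_{A^s_{p,q}}\le C\|f\|_{A^s_{p,q}(\Omega)}$. ∎

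**Proof of Theorem 2.** The formulas (i) and (ii) hold on $\mathbb R^n$, by [T2, Theorem 2.4.2] and [T1, §§2.4.1–2.4.2]. Write either formula as $\mathfrak F(X_0,X_1)=X$. By interpolation, $E$ maps $\mathfrak F(X_0(\Omega),X_1(\Omega))$ boundedly into $X$, and restriction maps $X$ boundedly into $\mathfrak F(X_0(\Omega),X_1(\Omega))$. Since $(Ef)|_\Omega=f$, it follows that $\mathfrak F(X_0(\Omega),X_1(\Omega))=X(\Omega)$. This proves (i) and (ii), and also (b)⇒(c) in Theorem 1.

(iii) By property 3, $P^tf$ is supported in $\overline\Omega$ for every $f\in\mathcal S'$. Suppose that $f$ is itself supported in $\overline\Omega$, and let $\varphi\in\mathcal S$. By Lemma 3 and (10), $P\varphi-\varphi$ is a Schwartz function that vanishes, with all its derivatives, on $\overline\Omega$. A compactly supported distribution annihilates every smooth function vanishing to infinite order on its support [H, Theorem 2.3.3]. Applying this to smooth truncations of $f$ gives $\langle f,P\varphi-\varphi\rangle=0$. Thus $P^tf=f$.

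So $P^t$ is a bounded projection of $A^s_{p,q}$ onto $A^s_{p,q,\overline\Omega}$. The interpolation formulas follow as above, with the inclusion map and $P^t$ in place of $E$ and restriction.

(iv) Let $p,q<\infty$ and $f\in A^s_{p,q,\overline\Omega}$. Since $\mathcal S$ is dense in $A^s_{p,q}$ [T2, §2.3.3], we can choose $\varphi_k\in\mathcal S$ with $\varphi_k\to f$. Then $P^t\varphi_k\to P^tf=f$. Each $K_j^t\varphi_k$ is a Schwartz function with support in $\Omega$, and $\sum_jK_j^t\varphi_k$ converges in $\mathcal S$. Hence $P^t\varphi_k\in\widetilde A^s_{p,q}(\Omega)$, and so $f\in\widetilde A^s_{p,q}(\Omega)$. The reverse inclusion is trivial. ∎

## 5. Necessity: (e) implies (a)

In this section we assume only (e), and we fix its parameters. Write $\|g\|_s$ and $\|f\|_{s,\Omega}$ for the norms of $A^s_{p,q}$ and $A^s_{p,q}(\Omega)$. With $\bar q=\max(p,q)<\infty$, Minkowski's inequality and the nesting of the $\ell_q$ spaces give
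$$\big\|(2^{ks}\|\Delta_kg\|_{L_p})_k\big\|_{\ell_{\bar q}}\le\|g\|_s\le\sum_k2^{ks}\|\Delta_kg\|_{L_p}.\tag{11}$$
For $f\in X:=A^{s_1}_{p,q}(\Omega)$ and $j\ge0$, put
$$J_j(f)=\max_{i=0,1}2^{-js_i}\|f\|_{s_i,\Omega}.$$

The two norms in $J_j(f)$ may be realised by unrelated extensions of $f$. We show that (1) produces a single extension concentrated near frequency $2^j$, and then read off the geometry from it.

**Lemma 6.** *For each $s\in(s_0,s_1)$ there are $L(s)\in\mathbb N$ and $C(s)$ with the following property. For all $f\in X$ and $j\ge0$ we can write $f=h|_\Omega+f_++f_-$, where $f_\pm\in X$ and*
$$\Delta_kh=0\ \text{ for }|k-j|>L(s),\qquad2^{ks}\|\Delta_kh\|_{L_p}\le C(s)\,2^{js}J_j(f)\ \text{ for all }k.$$
*Moreover, for some integers $j_\pm\ge0$ with $|j_\pm-j|\le L(s)$,*
$$2^{j_\pm s}J_{j_\pm}(f_\pm)\le\tfrac18\,2^{js}J_j(f).$$

*Proof.* Normalise so that $2^{js}J_j(f)=1$. Then $\|f\|_{s_i,\Omega}\le2^{j(s_i-s)}$ for $i=0,1$. By (1), $f$ has an extension $g$ with $\|g\|_s\le C$. Put $\tau=\min(s-s_0,s_1-s)$ and
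$$e_m=\sum_k2^{-\tau|k-m|}2^{ks}\|\Delta_kg\|_{L_p}.$$
By (11), $\|e\|_{\ell_{\bar q}}\le C$. Since $\Delta_kS_m=0$ for $k\ge m+2$ and $\Delta_kS_m=\Delta_k$ for $k<m$, (11) also gives
$$2^{m(s-s_1)}\|S_mg\|_{s_1}+2^{m(s-s_0)}\|g-S_mg\|_{s_0}\le Ce_m.\tag{12}$$

Let $N$ be a large integer. There is $j_+\in(j+N,j+2N]$ with $e_{j_+}\le CN^{-1/\bar q}$. Put
$$f_+=(g-S_{j_+}g)|_\Omega=f-(S_{j_+}g)|_\Omega.$$
Use the first expression to estimate the $s_0$-norm and the second to estimate the $s_1$-norm. By (12),
$$2^{j_+s}J_{j_+}(f_+)\le2^{-\tau N}+CN^{-1/\bar q}.\tag{13}$$

If $j<2N$, put $f_-=0$, $j_-=j$ and $h=S_{j_+}g$. Otherwise choose $j_-\in[j-2N,j-N)$ with $e_{j_-}\le CN^{-1/\bar q}$, and put
$$f_-=(S_{j_-}g)|_\Omega=f-(g-S_{j_-}g)|_\Omega,\qquad h=(S_{j_+}-S_{j_-})g.$$
Now use the first expression for the $s_1$-norm and the second for the $s_0$-norm. This gives (13) for $(f_-,j_-)$.

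Finally choose $N$ so that the right side of (13) is at most $1/8$, and take $L(s)=2N+1$. The assertions about $h$ follow from its definition and $\|g\|_s\le C$. ∎

Put $a=s_0+\varepsilon$ and $b=s_1-\varepsilon$.

**Proposition 7.** *There is $C$ such that, for every $j\ge0$, every $f\in X$ has an extension $g\in\mathcal S'$ with*
$$\|\Delta_kg\|_{L_p}\le C\,J_j(f)\min\big(2^{-a(k-j)},2^{-b(k-j)}\big),\qquad k\ge0.$$

*Proof.* Cover $[a,b]$ by finitely many intervals $\{t:|t-s|<1/(2L(s))\}$, with centres $s$ in a finite set $\Sigma\subset[a,b]$. Let $L_*=\max_{s\in\Sigma}L(s)$. Define $\ell:\mathbb R\to\mathbb R$ by $\ell(0)=0$ and
$$\ell'(t)=a\quad(t\le0),\qquad\ell'(t)=\min(b,\,a+t/L_*^2)\quad(t\ge0).$$
Then $\ell'$ takes values in $[a,b]$ and is $L_*^{-2}$-Lipschitz. Also $\ell(t)\ge\max(at,bt)-C$. Put
$$W_k=2^{\ell(k-j)},\qquad\|h\|_W=\sup_kW_k\|\Delta_kh\|_{L_p}.$$
It suffices to find an extension with $\|g\|_W\le CJ_j(f)$.

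For $i\ge0$, choose $s\in\Sigma$ with $|\ell'(i-j)-s|<1/(2L(s))$. For $|k-i|\le L(s)$ we then have
$$\big|\log_2(W_k/W_i)-s(k-i)\big|\le\frac12+\frac{L(s)^2}{2L_*^2}\le1.\tag{14}$$
Define the *cost* of a pair $(u,i)\in X\times\mathbb N_0$ to be $W_iJ_i(u)$. Apply Lemma 6 to $(u,i)$ with this $s$. By (14), we obtain $u=h|_\Omega+u_++u_-$ with $\|h\|_W\le CW_iJ_i(u)$. Moreover, each pair $(u_\pm,i_\pm)$ has at most a quarter of the cost of $(u,i)$.

Start from $(f,j)$, whose cost is $J_j(f)$, and repeat this splitting on all remainders. After $m$ generations, the $2^m$ remainders have total cost at most $2^{-m}J_j(f)$. Hence the functions $h$ produced in all generations satisfy $\sum\|h\|_W\le CJ_j(f)$, with $C$ independent of $j$ and $f$.

It remains to check convergence. We have $W_k\ge c_j2^{ka}$ with $c_j>0$, and $a>s_0$. Therefore
$$\|h\|_{s_0}\le C_j\|h\|_W,\qquad\|u\|_{s_0,\Omega}\le2^{is_0}J_i(u)\le C_jW_iJ_i(u).$$
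So $g=\sum h$ converges in $A^{s_0}_{p,q}$, and the sum of the remainders tends to $0$ in $A^{s_0}_{p,q}(\Omega)$. Thus $g|_\Omega=f$ and $\|g\|_W\le CJ_j(f)$. ∎

Set
$$\Lambda_j(f)=2^{jn/p}J_j(f)=\max\big(2^{j(n+2\varepsilon)}\|f\|_{s_0,\Omega},\ 2^{-2\varepsilon j}\|f\|_{s_1,\Omega}\big).$$
By Bernstein's inequality $\|\Delta_kg\|_\infty\le C2^{kn/p}\|\Delta_kg\|_{L_p}$, the extension in Proposition 7 satisfies
$$\|\Delta_kg\|_\infty\le C\Lambda_j(f)\min\big(2^{(n+\varepsilon)(k-j)},2^{-\varepsilon(k-j)}\big).$$
We also have $\|\nabla\Delta_kg\|_\infty\le C2^k\|\Delta_kg\|_\infty$. Summing over $k$ shows that $g$ is continuous and that
$$\|g\|_\infty\le C\Lambda_j(f),\qquad|g(y)-g(y')|\le C\Lambda_j(f)\,(2^j|y-y'|)^\varepsilon,\tag{15}$$
$$\|S_lg\|_\infty\le C\Lambda_j(f)\,2^{(n+\varepsilon)(l-j)},\qquad0\le l\le j.\tag{16}$$

We shall also use the following bounds for point masses, which follow from scaling and the mean value theorem:
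$$\|\Delta_k\delta_y\|_{L_p}\le C2^{k(n-n/p)},\qquad\|\Delta_k(\delta_y-\delta_z)\|_{L_p}\le C2^{k(n-n/p)}\min(1,2^k|y-z|).\tag{17}$$

Fix $x\in\partial\Omega$. All constants below are independent of $x$ and $j$.

**Interior balls.** Let $r=2^{-j}$ and $0<t<1$. Suppose that $B(x,2r)\cap\Omega$ contains no ball of radius $tr$. We bound $t$ from below.

Every point of $B(x,r)$ is within distance $tr$ of $\mathbb R^n\setminus\Omega$. So there is a finite-valued Borel map $z:B(x,r)\to\mathbb R^n\setminus\Omega$ with $|z(y)-y|\le2tr$. Fix $\phi_0\in C_c^\infty(B(0,1))$ with $\phi_0(0)=1$, and put $\phi=\phi_0((\cdot-x)/r)$ and $f=\phi|_\Omega$.

The measure $\int\phi(y)(\delta_y-\delta_{z(y)})\,dy$ is an extension of $f$. By (11) and (17), and since $0<2\varepsilon<1$,
$$\|f\|_{s_0,\Omega}\le Cr^n\sum_k2^{-2\varepsilon k}\min(1,2^ktr)\le Cr^n(tr)^{2\varepsilon}.$$
On the other hand, $\|\Delta_k\phi\|_{L_p}\le C_Nr^{n/p}\min(1,2^{(j-k)N})$ for every $N$. Since $s_1>0$, this gives $\|f\|_{s_1,\Omega}\le\|\phi\|_{s_1}\le Cr^{-2\varepsilon}$.

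Every continuous extension of $f$ equals $1$ at $x$. Applying (15) at level $j+m$, for $m\in\mathbb N$, yields
$$1\le C\Lambda_{j+m}(f)\le C_1\max\big(2^{m(n+2\varepsilon)}t^{2\varepsilon},\ 2^{-2\varepsilon m}\big),$$
with $C_1$ independent of $m$ and $t$. Fix $m$ with $C_12^{-2\varepsilon m}<1$. Then $t\ge t_0$ for some $t_0>0$ independent of $x$ and $j$. This proves the interior corkscrew condition.

**Exterior balls.** Now let $f=(S_j\delta_x)|_\Omega$. Since $x\notin\Omega$, the distribution $S_j\delta_x-\delta_x$ also extends $f$. By (11) and (17),
$$\|f\|_{s_0,\Omega}\le\|S_j\delta_x-\delta_x\|_{s_0}\le C2^{-2\varepsilon j},\qquad\|f\|_{s_1,\Omega}\le\|S_j\delta_x\|_{s_1}\le C2^{j(n+2\varepsilon)}.$$
Thus $\Lambda_j(f)\le C2^{jn}$. Let $g$ be the extension from Proposition 7, and put $v=2^{-jn}(S_j\delta_x-g)$. Then $v=0$ on $\Omega$, and by (15),
$$\|v\|_\infty\le C_2,\qquad|v(y)-v(y')|\le C_2(2^j|y-y'|)^\varepsilon.\tag{18}$$

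For $1\le m\le j$ we have $S_{j-m}S_j=S_{j-m}$. So (16) gives
$$|S_{j-m}v(x)|\ge2^{-mn}\big(\Phi(0)-C2^{-\varepsilon m}\big).$$
Since $\Phi(0)>0$, we can fix $m$ so that the right side equals some $c_1>0$. Then, for all $j\ge m$,
$$\Big|\int\Phi(u)\,v(x-2^{m-j}u)\,du\Big|\ge c_1.$$
Choose $\rho$ with $C_2\int_{|u|>\rho}|\Phi|\le c_1/2$. There is then a point $y$ with
$$|y-x|\le\rho2^{m-j},\qquad|v(y)|\ge c_1/(2\|\Phi\|_{L_1}).$$
By (18), $v$ has no zero in $B(y,c_22^{-j})$, for a constant $c_2>0$. This open ball is disjoint from $\Omega$, so it lies in $\Omega'$. This proves the exterior corkscrew condition, and hence (e)⇒(a). ∎

## 6. Thick domains and attractors

We recall two definitions from [T3, Definitions 3.1 and 3.4]; see also [CCH, Appendix C].

- A closed set is *porous* if there is $c>0$ such that every ball of radius $r<1$ contains a ball of radius $cr$ disjoint from the set.
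- Say that an open axis-parallel cube *has level $j$* if its side length and its distance to $\partial\Omega$ are both comparable to $2^{-j}$. Then $\Omega$ is *thick* if every cube of level $j\in\mathbb N$ in one of $\Omega,\Omega'$ is within distance $C2^{-j}$ of a cube of level $j$ in the other. The comparison constants for the first cube are arbitrary. The constant $C$ and the comparison constants for the second cube may depend on them.

**Proof of (a)⇔(f).** Compare [CCH, Proposition C.4].

Assume (a). Given $B(x,r)$ with $r<1$, either $B(x,r/2)$ misses $\partial\Omega$, or we can apply (a) with radius $r/2$ at a boundary point in $B(x,r/2)$. So $\partial\Omega$ is porous. Given a cube of level $j$, apply (a) with radius $2^{-j}$ at a nearest boundary point, to obtain a ball on the other side. A cube inscribed in the concentric ball of half the radius is the required cube.

Assume (f), and let $x\in\partial\Omega$ and $j\ge1$. By porosity, $B(x,2^{-j})$ contains a cube of level $j$ on one side of $\partial\Omega$. By thickness, $B(x,C2^{-j})$ also contains one on the other side. This gives (a). ∎

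The proof of Theorem 1 is now complete.

The interior and the complement of an $n$-attractor are thick and have porous boundary [CCH, Theorem 2.8 and Proposition 2.5(vi), (xi)]. We therefore obtain the following.

**Corollary 8.** *Let $\Gamma\subset\mathbb R^n$ be an $n$-attractor, for example the closed Koch snowflake, the Gosper island or the Lévy dragon. Then $\Gamma^\circ$ and $\mathbb R^n\setminus\Gamma$ have universal extension operators, and all conclusions of Theorem 2 hold for both sets.*

In the other direction, Theorem 1 shows that $\{H^s(\Omega)\}_{s\in\mathbb R}$ is not an interpolation scale whenever $\Omega\ne(\overline\Omega)^\circ$, or $\Omega$ is a planar domain with an inward or outward cusp. It also fails for the set $\bigcup_{k\ge1}\big(\frac1{2k+1},\frac1{2k}\big)$ of [CCH, Remark 3.14], although this set and its exterior both satisfy the measure density condition. Indeed, its intervals inside $(0,r)$ have length $O(r^2)$.

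## References

[CCH] A. M. Caetano, S. N. Chandler-Wilde, D. P. Hewett, *Properties of IFS attractors with non-empty interiors, related rough domains, and associated function spaces and scattering problems*, arXiv:2511.15213.

[CHM] S. N. Chandler-Wilde, D. P. Hewett, A. Moiola, *Interpolation of Hilbert and Sobolev spaces: quantitative estimates and counterexamples*, Mathematika 61 (2015), 414–443.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[J] S. Janson, *Interpolation of subcouples and quotient couples*, Ark. Mat. 31 (1993), 307–338.

[Li] M. W. Licht, *Universal extension operators for de Rham complexes on bounded Lipschitz domains*, arXiv:2611.39464.

[Lu] J. Luukkainen, *Assouad dimension: antifractal metrization, porous sets, and homogeneous measures*, J. Korean Math. Soc. 35 (1998), 23–76.

[P] G. Pisier, *Interpolation between $H^p$ spaces and non-commutative generalizations. I*, Pacific J. Math. 155 (1992), 341–368.

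[Ro] L. G. Rogers, *Degree-independent Sobolev extension on locally uniform domains*, J. Funct. Anal. 235 (2006), 619–665.

[Ry] V. S. Rychkov, *On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains*, J. London Math. Soc. 60 (1999), 237–257.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[T1] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.

[T2] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[T3] H. Triebel, *Function Spaces and Wavelets on Domains*, European Mathematical Society, 2008.
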